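\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Rea}{Re}
\let\witi\widetilde

\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}[proposition]{\textbf{Lemma}}
\newtheorem{corollary}[proposition]{\textbf{Corollary}}
\newtheorem{theorem}[proposition]{\textbf{Theorem}}
\newtheorem*{theorem*}{\textbf{Theorem}}
\theoremstyle{definition}
\newtheorem*{remark}{\textbf{Remark}}

\begin{document}
\title{A short proof of holonomy rigidity for Ricci-flat metrics}
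\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_t$ be a smooth path of Ricci-flat metrics on a closed manifold, and assume that $g_0$ has a non-zero parallel spinor on the universal covering. Ammann, Kr\"oncke, Wei\ss{} and Witt showed that the full holonomy group of $g_t$ is constant up to conjugacy. We give a direct proof. A linear ODE produces bundle isometries which keep all parallel spinors fixed, and these isometries conjugate the holonomy groups. The argument needs neither the splitting theorem nor any deformation theory of special holonomy metrics.
\end{abstract}

\maketitle

\section{Overview of the results}\label{sec.intro}

Let $M$ be a closed connected manifold whose universal covering $\witi M$ is spin, and let $g_t$ be a smooth path of Ricci-flat metrics on $M$. If $g_0$ has a non-zero parallel spinor on $\witi M$, then the full holonomy groups of the $g_t$ are all conjugate. This is the main theorem of Ammann, Kr\"oncke, Wei\ss{} and Witt \cite{akww}, and we reprove it as Theorem~\ref{theo.rig} below.

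The proof in \cite{akww} splits a finite covering of $M$ by the Cheeger--Gromoll theorem \cite{cg} and controls deformations of the product by a theorem of Kr\"oncke \cite{kr}. It treats the irreducible factors by results of Wang \cite{wa91} and Nordstr\"om \cite{no}, the latter resting on Goto's unobstructedness theorem \cite{goto}. It then passes from the restricted to the full holonomy group by a theorem of Montgomery and Zippin \cite{mz}. None of these results is used here. We retain only the classical description of Ricci-flat holonomy algebras due to de~Rham and Berger. The analysis consists of Hodge theory for $1$-forms, the Lichnerowicz formula and Gr\"onwall's inequality.

We construct isometries $u_t:(TM,g_0)\to(TM,g_t)$ under which all metrics have the same parallel spinors on $\witi M$, see Proposition~\ref{prop.spin}. The difference of two Levi-Civita connections then annihilates these spinors. By Lemma~\ref{lem.ann} it takes values in the holonomy algebra, and this forces the full holonomy groups to agree.

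The closest earlier work concerns the first step, on a closed spin manifold. Building on \cite{akww}, Ammann, Kr\"oncke and M\"uller \cite{akm} showed that the transport of spinors introduced by Bourguignon and Gauduchon \cite{bg} preserves parallel spinors along divergence-free Ricci-flat paths. Ammann, Gl\"ockle and Kr\"oncke \cite[Theorem~4.22]{agk} proved by a differential inequality that a parallel spinor persists along paths of non-negative scalar curvature satisfying $\operatorname{div}\dot g=d\tr\dot g$. For Ricci-flat paths this condition can be arranged by diffeomorphisms \cite[Theorem~1.2]{agk}. Our Gr\"onwall estimate is a version of their argument, and we claim no novelty for that idea. What we add is a pointwise rotation in place of the diffeomorphisms, a trace over all parallel spinors which makes the estimate work on the possibly non-compact $\witi M$, and the direct passage from spinors to the full holonomy group. We do not address the smoothness of the premoduli space, which is also established in \cite{akww}.

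\section{Ricci-flat metrics and holonomy}\label{sec.hol}

\noindent{\bf Conventions.} Manifolds are connected and have no boundary, but need not be orientable. Clifford multiplication satisfies $v\cdot v=-|v|^2$. For forms and symmetric tensors we put $\delta S=-\sum_i(\nabla_{e_i}S)(e_i,\ldots)$, where $(e_i)$ is an orthonormal frame. A dot denotes the derivative in $t$.

\medskip

For a connection $\nabla$ on $TM$, let $\Hol_x(\nabla)\subset\GL(T_xM)$ be the full holonomy group at $x$, and let $\hol_x(\nabla)$ be its Lie algebra. For a Levi-Civita connection we write $\Hol_x(g)$ and $\hol_x(g)$. The holonomy algebras at different points correspond under parallel transport, and they do not change on passing to a covering. We use the following classical result, see \cite[Chapter~10]{besse}.

\begin{theorem*}[de Rham, Berger]
Let $(N,g)$ be complete, simply-connected and Ricci-flat, and let $y\in N$. There is an orthogonal splitting $T_yN=V_1\oplus\ldots\oplus V_r$ such that $\hol_y(g)=\hh_1\oplus\ldots\oplus\hh_r$, where each $\hh_i\subset\so(V_i)$ is either all of $\so(V_i)$ or, in a suitable orthonormal basis, one of the algebras in Table~\ref{tab}.
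\end{theorem*}

Here a flat factor is split into lines, for which $\so(V_i)=0$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
$\hh$ & $\dim V$ & $\hh$ is the annihilator in $\so(V)$ of\\
\hline
$\su(m)$ & $2m$ & the spinor $1\in\Lambda^*\C^m$\\
$\mathfrak{sp}(k)$ & $4k$ & the two spinors $1,\sigma\in\Lambda^*\C^{2k}$\\
$\mathfrak{g}_2$ & $7$ & a non-zero real spinor\\
$\mathfrak{spin}(7)$ & $8$ & a non-zero real half-spinor\\
\hline
\end{tabular}
\end{center}
\caption{The special Ricci-flat holonomy algebras.}\label{tab}
\end{table}

The last column is standard linear algebra, see \cite[Chapter~IV, \S\S9--10]{lm} and \cite{wa89}. The last two rows are the usual spinorial descriptions of $\mathfrak g_2$ and $\mathfrak{spin}(7)$. In the first two rows the spinor module is $\Lambda^*\C^m$, on which $\su(m)$ acts in the natural way. The centre of $\mathfrak u(m)$ acts non-trivially on the line $\C\cdot 1$, and $\xi\mapsto\xi\cdot1$ maps $\mathfrak u(m)^\perp$ injectively to $\Lambda^2\C^m$. This gives the first row. The second follows because $\mathfrak{sp}(k)$ is the annihilator in $\su(2k)$ of the standard symplectic element $\sigma\in\Lambda^2\C^{2k}$.

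We can now state the result.

\begin{theorem}[Holonomy rigidity, {\cite[Theorem~1]{akww}}]\label{theo.rig}
Let $g_t$, $t\in I=[0,T]$, be a smooth family of Ricci-flat metrics on a closed $n$-manifold $M$. Assume that $\witi M$ is spin and has a non-zero parallel spinor for the lift of $g_0$. Then there is a smooth family of bundle isometries $u_t:(TM,g_0)\to(TM,g_t)$ over $\id_M$, with $u_0=\id$, such that
\[
\Hol_x(g_t)=u_t\,\Hol_x(g_0)\,u_t^{-1}\qquad\text{for all }x\in M,\ t\in I.
\]
In particular, $\Hol(M,g_t)$ and $\Hol(M,g_0)$ are conjugate in $\GL(n,\R)$.
\end{theorem}

\section{Parallel spinors determine the holonomy algebra}\label{sec.ann}

For a Euclidean vector space $V$ we identify $\so(V)$ in the usual way with the span in the real Clifford algebra $\Cl(V)$ of the products $vw$ with $v\perp w$.

\begin{lemma}\label{lem.ann}
Let $(N,g)$ be a complete, simply-connected, Ricci-flat spin manifold with a non-zero parallel spinor. If $\xi\in\so(T_yN)$ satisfies $\xi\cdot\phi(y)=0$ for all parallel spinors $\phi$, then $\xi\in\hol_y(g)$.
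\end{lemma}

\begin{proof}
Call a subalgebra of $\so(V)$ \emph{spinorial} if it is the annihilator of a non-zero space of spinors. It is then also the annihilator of the space of all spinors it kills. As $N$ is simply-connected, the spinors killed by $\hol_y(g)$ are the values at $y$ of the parallel spinors. So we must show that $\hol_y(g)$ is spinorial.

No summand $\hh_i$ equals $\so(V_i)$ with $\dim V_i\geq2$, since it would contain an invertible element $vw$, which kills no non-zero spinor. The remaining summands are spinorial, trivially for lines and otherwise by Table~\ref{tab}. Hence it suffices to show that $\hh'\oplus\hh''\subset\so(V'\oplus V'')$ is spinorial if $\hh'\subset\so(V')$ and $\hh''\subset\so(V'')$ are.

In the definition we may take as spinors the elements of the even part $\Cl^0(V)$, with $\so(V)$ acting by left multiplication. Indeed, $\Cl^0(V)\otimes\C$ and the complex spinor module have the same irreducible summands. Let $\phi'\in\Cl^0(V')$ and $\phi''\in\Cl^0(V'')$ be any non-zero elements killed by $\hh'$ and $\hh''$ respectively. Then $\phi'\phi''$ is non-zero and is killed by $\hh'\oplus\hh''$. Suppose that $\xi\in\so(V'\oplus V'')$ kills all these products. Write $\xi=\xi'+\xi''+\sum_kv_kw_k$ with $\xi'\in\so(V')$, $\xi''\in\so(V'')$, $v_k\in V'$ and a basis $(w_k)$ of $V''$. Under the linear isomorphism $\Cl(V')\otimes\Cl(V'')\cong\Cl(V'\oplus V'')$ given by multiplication, the equation $\xi\phi'\phi''=0$ reads
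\[
\xi'\phi'\otimes\phi''+\phi'\otimes\xi''\phi''+\sum_k v_k\phi'\otimes w_k\phi''=0 .
\]
The sum over $k$ is the part which is odd in both factors, so it vanishes by itself. Non-zero vectors are invertible in the Clifford algebra. Thus the $w_k\phi''$ are linearly independent, so $v_k\phi'=0$ and $v_k=0$. The first two terms are orthogonal, because $\xi'$ acts skew-symmetrically and hence $\xi'\phi'\perp\phi'$. Therefore $\xi'\phi'=0$ and $\xi''\phi''=0$. Since $\phi'$ and $\phi''$ were arbitrary, $\xi'\in\hh'$ and $\xi''\in\hh''$.
\end{proof}

\section{Rigidity of the parallel spinors}\label{sec.spin}

Given a smooth family of bundle isometries $u_t:(TM,g_0)\to(TM,g_t)$ with $u_0=\id$, we transfer the Levi-Civita connections to the fixed Euclidean bundle $(TM,g_0)$ by setting
\begin{equation}\label{eq.conn}
\nabla^t_X:=u_t^{-1}\circ\nabla^{g_t}_X\circ u_t .
\end{equation}
We lift all data to $\witi M$ without changing notation. Let $\Sigma$ be the complex spinor bundle of $(\witi M,g_0)$. The metric connection $\nabla^t$ induces a connection on $\Sigma$, again written $\nabla^t$. Via $u_t$, the pair $(\Sigma,\nabla^t)$ is the spinor bundle of $(\witi M,g_t)$ with its Levi-Civita connection. Let $\cP_t\subset\Gamma(\Sigma)$ be its space of parallel sections.

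\begin{proposition}[Rigidity of the parallel spinors]\label{prop.spin}
Let $g_t$, $t\in I$, be a smooth family of Ricci-flat metrics on a closed manifold $M$ with $\witi M$ spin. Then the isometries $u_t$ can be chosen on $M$ in such a way that $\cP_t$ is independent of $t$.
\end{proposition}

\begin{remark}
Step~2 below is the variation formula for the Dirac operator from \cite{bg}, with an additional rotation of the frames which cancels its term of order zero. If $\operatorname{div}\dot g=d\tr\dot g$, which is the situation of \cite{akm,agk}, no rotation is needed.
\end{remark}

\begin{proof}
Put $h=\dot g_t$. Traces, norms and the operator $\delta$ refer to $g_t$.

\smallskip
\noindent\emph{Step 1: the isometries.} We first find a smooth family of $2$-forms $\omega=\omega_t$ on $M$ with
\begin{equation}\label{eq.omega}
d\omega=0,\qquad \delta\omega=\alpha:=\delta h+d\tr h .
\end{equation}
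The variation of the scalar curvature \cite[Theorem~1.174]{besse} is
\[
0=\tfrac{d}{dt}\scal^{g_t}=\delta\alpha-\langle\Ric^{g_t},h\rangle=\delta\alpha .
\]
By Bochner's theorem every harmonic $1$-form $\eta$ is parallel, so that
\[
(\alpha,\eta)_{L^2}=(h,\nabla\eta)_{L^2}+(\tr h,\delta\eta)_{L^2}=0 .
\]
Let $G_t$ be the Green operator of the Hodge Laplacian of $g_t$. As $G_t$ commutes with $\delta$, we obtain $\alpha=(\delta d+d\delta)G_t\alpha=\delta dG_t\alpha$. Thus $\omega:=dG_t\alpha$ solves \eqref{eq.omega}. It is smooth in $t$, because the Green operators of a smooth family of Laplacians depend smoothly on the parameter if the kernels have constant dimension \cite[Theorem~7.6]{kodaira}, and here this dimension is $b_1(M)$.

Now define endomorphisms $a=a_t$ and $u_t$ of $TM$ by
\[
g_t(aX,Y)=-\tfrac12(h+\omega)(X,Y),\qquad \dot u_t=a\,u_t,\qquad u_0=\id .
\]
This is a linear ODE in each fibre. Since
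\begin{equation}\label{eq.iso}
h(X,Y)+g_t(aX,Y)+g_t(X,aY)=0,
\end{equation}
the product $g_t(u_tX,u_tY)$ is constant in $t$. So $u_t$ is an isometry.

\smallskip
\noindent\emph{Step 2: the variation of the Dirac operator.} Let $(\epsilon_i)$ be a local oriented $g_0$-orthonormal frame on $\witi M$, and let $c_i$ be Clifford multiplication by $\epsilon_i$ on $\Sigma$. The frame $e_i:=u_t\epsilon_i$ is $g_t$-orthonormal and satisfies $\dot e_i=ae_i$. The Dirac operator of $g_t$ is $D_t=\sum_kc_k\nabla^t_{e_k}$. We claim that for every fixed $\phi\in\Gamma(\Sigma)$
\begin{equation}\label{eq.var}
\tfrac{d}{dt}D_t\phi=\sum_kc_k\nabla^t_{ae_k}\phi .
\end{equation}

Write $\nabla=\nabla^{g_t}$ and $\theta_{ij}(X)=g_t(\nabla_Xe_i,e_j)$. In the trivialisation of $\Sigma$ given by $(\epsilon_i)$ we have $\nabla^t=d+\frac14\sum_{i,j}\theta_{ij}c_ic_j$. Hence the two sides of \eqref{eq.var} differ by $\frac18\sum_{i,j,k}S_{kij}c_kc_ic_j\phi$, where $S_{kij}:=2\dot\theta_{ij}(e_k)$. By \eqref{eq.iso},
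\[
\dot\theta_{ij}(X)=g_t(\dot\nabla_Xe_i,e_j)+g_t((\nabla_Xa)e_i,e_j).
\]
Inserting the standard formula $2g_t(\dot\nabla_{e_k}e_i,e_j)=\nabla_kh_{ij}+\nabla_ih_{kj}-\nabla_jh_{ki}$ gives
\[
S_{kij}=\nabla_ih_{kj}-\nabla_jh_{ki}-\nabla_k\omega_{ij}.
\]
This is skew in $i,j$, so the Clifford relations yield
\[
\sum_{i,j,k}S_{kij}c_kc_ic_j=\sum_{i,j,k\ \mathrm{distinct}}S_{kij}c_kc_ic_j-2\sum_{i,j}S_{iij}c_j .
\]
The first sum on the right depends only on the alternation of $S$. As $h$ is symmetric, this alternation is a multiple of $d\omega=0$. The second sum vanishes as well, since $\sum_iS_{iij}=(\delta\omega-\alpha)(e_j)=0$. This proves \eqref{eq.var}.

\smallskip
\noindent\emph{Step 3: the estimate.} Fix $s\in I$ with $\cP_s\neq0$, and choose a pointwise orthonormal basis $(\phi_\mu)$ of $\cP_s$. For each $t$ define two functions and a $1$-form on $\witi M$ by
\begin{gather*}
p_t=\sum_\mu|\nabla^t\phi_\mu|^2,\qquad q_t=\sum_\mu|D_t\phi_\mu|^2,\\
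\zeta_t(e_k)=\Rea\sum_\mu\langle\nabla^t_{e_k}\phi_\mu+c_kD_t\phi_\mu,\phi_\mu\rangle .
\end{gather*}
They do not depend on the choice of orthonormal basis. An orientation-preserving deck transformation lifts to a unitary automorphism of $\Sigma$, because the spin structure of $\witi M$ is unique. This lift respects Clifford multiplication and all $\nabla^t$ and $D_t$, since $g_t$ and $u_t$ come from $M$. In particular, it maps $(\phi_\mu)$ to another orthonormal basis of $\cP_s$. Therefore $p_t$, $q_t$ and $\zeta_t$ descend to the closed manifold $M^+$, which is $M$ if $M$ is orientable and its orientation covering otherwise.

As $\scal^{g_t}=0$, the Lichnerowicz formula reads $D_t^2=(\nabla^t)^*\nabla^t$, and it gives $\delta\zeta_t=q_t-p_t$. Hence
\[
F(t):=\int_{M^+}q_t\,dv^{g_t}=\int_{M^+}p_t\,dv^{g_t}.
\]
The tensors $a$ and $h$ are bounded on $M\times I$. By \eqref{eq.var}, both $|D_t\phi|$ and $|\frac{d}{dt}D_t\phi|$ are bounded pointwise by a constant times $|\nabla^t\phi|$. So there is a constant $C$ with $|\dot q_t+\frac12(\tr h)\,q_t|\leq Cp_t$. Since $\frac{d}{dt}dv^{g_t}=\frac12(\tr h)\,dv^{g_t}$, integration gives
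\[
|\dot F|\leq CF\qquad\text{on }I .
\]
Now $F(s)=0$, so $F$ vanishes on $I$ by Gr\"onwall's inequality. Thus $\cP_s\subset\cP_t$ for all $t$. This inclusion is trivial if $\cP_s=0$, so it holds for all $s,t\in I$.
\end{proof}

\section{An application}

The proposition already contains the statement of \cite{akww} on the number of parallel spinors on $M$ itself.

\begin{corollary}
Along a smooth path of Ricci-flat metrics on a closed spin manifold, the dimension of the space of parallel spinors is constant.
\end{corollary}

\begin{proof}
The isometries $u_t$ are defined on $M$, so they identify the spinor bundle of $(M,g_t)$ with that of $(M,g_0)$. A section of the latter is $\nabla^t$-parallel if and only if its lift lies in $\cP_t$. This condition does not depend on $t$.
\end{proof}

\section{Rigidity of the full holonomy group}

It remains to compare parallel transports. The method is the one behind the reduction theorem for connections \cite[Chapter~II, \S7]{kn}. For a recent use of it along a geometric flow see \cite{liao}.

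\begin{proof}[Proof of Theorem~\ref{theo.rig}]
Take $u_t$ from Proposition~\ref{prop.spin} and fix $t\in I$. By \eqref{eq.conn} we have $\Hol_x(\nabla^t)=u_t^{-1}\Hol_x(g_t)u_t$, so we must show that $\Hol_x(\nabla^t)=\Hol_x(\nabla^0)$.

The difference $B:=\nabla^t-\nabla^0$ is a $1$-form on $M$ with values in $\so(TM,g_0)$. On $\Sigma$ the two connections differ by Clifford multiplication with $B$. Hence $B(X)$ annihilates $\cP_0=\cP_t$, and this space is non-zero by assumption. Applying Lemma~\ref{lem.ann} to $(\witi M,g_0)$ and to $(\witi M,g_t)$, we obtain
\begin{equation}\label{eq.B}
B(X)\in\hol_y(\nabla^0)\cap\hol_y(\nabla^t)\qquad\text{for all }y\in M,\ X\in T_yM .
\end{equation}

Let $\gamma:[0,1]\to M$ be any piecewise smooth loop at $x$. Denote by $\tau^0_r$ and $\tau^t_r$ the parallel transports along $\gamma|_{[0,r]}$ for $\nabla^0$ and $\nabla^t$. Then $b(r):=(\tau^0_r)^{-1}\tau^t_r\in\GL(T_xM)$ solves
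\[
b'(r)=-\bigl((\tau^0_r)^{-1}B(\gamma'(r))\,\tau^0_r\bigr)\,b(r),\qquad b(0)=\id .
\]
By \eqref{eq.B} the coefficient of this equation lies in $\hol_x(\nabla^0)$. So $b$ stays in the connected Lie subgroup with this Lie algebra, and $\tau^t_1=\tau^0_1\,b(1)\in\Hol_x(\nabla^0)$. This shows $\Hol_x(\nabla^t)\subset\Hol_x(\nabla^0)$. As \eqref{eq.B} is symmetric in the two connections, the opposite inclusion follows in the same way.
\end{proof}

\end{document}
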